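\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\SK}{\nu^{\mathrm{SK}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\ELL}{ELL}
\DeclareMathOperator{\BQP}{BQP}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Volumes of Cut Polytopes and Elliptopes of Sparse Expanders:\\ A Gap Given by the Parisi Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic volume of the cut polytope of a random $d$-regular graph, and of its semidefinite relaxation, the elliptope. If the graph has $m$ edges, then with high probability the $m$-th roots of the two volumes are $(2P_*+o(1))\sqrt{2\pi e/d}$ and $(2+o(1))\sqrt{2\pi e/d}$. Here $P_*=0.763\ldots$ is the ground state energy of the Sherrington--Kirkpatrick model, and the error vanishes as the number of vertices and then the degree go to infinity. The same formulas hold for every regular expander of large degree with few short cycles.

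The proof shows that Urysohn's inequality is asymptotically tight for both bodies. It combines spin glass interpolation, a sparse regularity lemma, and Fourier analysis of the signs of the couplings. We also obtain the volume of the Boolean quadric polytope of these graphs, and the exact lower tail rate for the ground state energy of their Gaussian spin glass.

In particular, the cut polytope fills only a $(P_*+o(1))^m$ fraction of the elliptope. On cycles and on complete graphs, this fraction is known to tend to one.
\end{abstract}

\section{Introduction}

The \emph{cut polytope} of a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges is
\begin{equation}
\CUT(G)=\conv\big\{(\sigma_u\sigma_v)_{uv\in E}:\sigma\in\{\pm1\}^V\big\}\subseteq\R^E .
\end{equation}
Maximizing a linear function over it is the weighted Max Cut problem. (In the usual $0/1$ coordinates its volume is smaller by a factor $2^m$.) If we replace signs by unit vectors we obtain the \emph{elliptope}
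\begin{equation}
\ELL(G)=\big\{(\ip{y_u,y_v})_{uv\in E}: y_u\in\R^n,\ \|y_u\|=1\big\}\supseteq\CUT(G),
\end{equation}
which is the feasible region of the Goemans--Williamson relaxation \cite{GW95}.

Lee and Morris \cite{LM94} proposed to judge a relaxation by comparing its volume with that of the polytope it approximates. Ko, Lee and Steingr\'imsson \cite{KLS97} began this comparison for cut polytopes and the closely related Boolean quadric polytopes, in the case of complete graphs. Lee and Skipper \cite{LS20} took up sparse graphs, and showed that the standard linear relaxation is very close in volume to the Boolean quadric polytope of a cycle. Avis, Devroye and Deza \cite{ADD26} added the elliptope to the comparison. They gave formulas for the cut polytopes of forests, cycles, cacti and necklaces, and proved that $\vol\CUT/\vol\ELL$ tends to one along cycles. Lee \cite{Lee26} computes $\vol\CUT(G)$ exactly for all series-parallel graphs. At the dense end, the volume ratio has recently been shown to tend to one along complete graphs \cite{CPE26}.

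The sparse graphs in these results have treewidth at most two. Apart from graphs assembled from small pieces, the volume of the cut polytope of a sparse graph has remained open. To our knowledge, no asymptotically tight estimate was available for any family of bounded-degree expanders. For a general graph, hyperplane rounding gives
\begin{equation}\label{eq:trivial}
\frac2\pi\le\left(\frac{\vol\CUT(G)}{\vol\ELL(G)}\right)^{1/m}\le1 ,
\end{equation}
because applying $\frac2\pi\arcsin$ to each coordinate maps $\ELL(G)$ injectively into $\CUT(G)$, with Jacobian at least $(2/\pi)^m$.

Much more is known about a single objective function. Dembo, Montanari and Sen \cite{DMS17} expressed the extremal cuts of sparse random graphs through the \emph{Parisi constant}
\begin{equation}\label{eq:parisi}
P_*=\lim_{n\to\infty}n^{-3/2}\,\E\max_{\sigma\in\{\pm1\}^n}\sum_{u<v}g_{uv}\sigma_u\sigma_v=0.763\ldots,
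\end{equation}
where the $g_{uv}$ are independent standard Gaussians. Montanari and Sen \cite{MS16} showed that the semidefinite relaxation has $1$ in place of $P_*$. Results of this kind do not determine volumes. On the complete graph, a Gaussian objective also has ratio $P_*$, and yet the volume ratio tends to one.

\subsection{Our Results}

We solve the volume problem, to leading order, for the following graphs.

\begin{definition}\label{def:good}
A simple $d$-regular graph on $n$ vertices is a \emph{$\gamma$-tree-like expander} if
\begin{enumerate}
\item $d\ge1/\gamma$;
\item apart from one copy of $d$, all adjacency eigenvalues have absolute value at most $\gamma d$;
\item deleting some set of at most $n$ edges leaves a graph of girth at least $\gamma^{-1}\log d$.
\end{enumerate}
\end{definition}

From now on, $o(1)$ is a quantity that tends to zero with $\gamma$, uniformly over all such graphs. Note that $n>d\ge1/\gamma$ and $m=dn/2$.

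\begin{theorem}[Main]\label{th:main}
If $G$ is a $\gamma$-tree-like expander of degree $d$, then
\[
\vol(\CUT(G))^{1/m}=(2P_*+o(1))\sqrt{\frac{2\pi e}{d}},
\qquad
\vol(\ELL(G))^{1/m}=(2+o(1))\sqrt{\frac{2\pi e}{d}} .
\]
Hence a uniformly random point of $\ELL(G)$ lies in $\CUT(G)$ with probability $(P_*+o(1))^m$.
\end{theorem}

The hypotheses hold for the non-bipartite Ramanujan graphs of \cite{LPS88} when $d\to\infty$ and $\log n/\log^2d\to\infty$. They also hold for random graphs.

\begin{theorem}[Random Regular Graphs]\label{th:random}
For every $\epsilon>0$ and every $d\ge d_0(\epsilon)$, with probability tending to one as $n\to\infty$, a uniformly random simple $d$-regular graph satisfies the estimates of Theorem~\ref{th:main} with error terms of absolute value at most $\epsilon$.
\end{theorem}

Next we treat the polytope studied in \cite{LS20}. Let $\BQP(G)\subseteq\R^V\times\R^E$ be the convex hull of the points $((b_u)_{u\in V},(b_ub_v)_{uv\in E})$ with $b\in\{0,1\}^V$.

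\begin{theorem}[Boolean Quadric Polytope]\label{th:bqp}
If $G$ is a $\gamma$-tree-like expander of degree $d$, then
$\vol(\BQP(G))^{1/(m+n)}=(P_*/2+o(1))\sqrt{2\pi e/d}$.
\end{theorem}

Our last result concerns the spin glass on $G$. Its expected ground state energy is $(P_*+o(1))n\sqrt d$, and we find the probability that the energy is a constant factor smaller. On the exponential scale, it is the probability that the whole vector of couplings is shorter by that factor. (For the opposite tail in mean-field models, see \cite{CGK26}.)

\begin{theorem}[Lower Tail]\label{th:tail}
Fix $0<x<1$ and put $I(x)=(x^2-1)/2-\log x$. If $G$ is a $\gamma$-tree-like expander of degree $d$ and $g\in\R^E$ is a standard Gaussian vector, then
\[
\Pr\Big[\max_{\sigma\in\{\pm1\}^V}\sum_{uv\in E}g_{uv}\sigma_u\sigma_v\le xP_*n\sqrt d\Big]=e^{-(I(x)+o(1))m}.
\]
\end{theorem}

\subsection{Techniques in the Upper Bound}

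Urysohn's inequality says that a convex body has at most the volume of the ball with the same mean width. Up to normalization, the mean width of $\CUT(G)$ is the expected ground state energy of the Gaussian spin glass on $G$. As in \cite{DMS17,MS16}, we compare this model with the one on the complete graph by interpolation. We state the comparison in terms of the cut distance between the two matrices of variances, since the lower bound needs it in that generality.

\subsection{Techniques in the Lower Bound}

To match Urysohn's bound, we show that the point $2P_*g/\sqrt d$, with $g$ standard Gaussian, is typically close to $\CUT(G)$. A separating hyperplane may depend on all $m$ coordinates of $g$, so the value of a random objective says little about this. We treat the magnitudes and the signs of the coordinates separately.

\subsubsection{Magnitudes}

We first give the hyperplane arbitrary bounded weights but random signs. A regularity lemma replaces the resulting sparse spin glass by a dense one, which is constant on the blocks of a partition. The expected ground state energy of a dense model is a convex function of the standard deviations of its couplings, and is invariant under permuting the vertices. Thus Jensen's inequality bounds it below by a multiple of \eqref{eq:parisi}. Bates and Sohn \cite{BS25} prove related lower bounds for multi-species models by a different method.

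By duality, our point is then close to the Minkowski average of all the coordinate reflections of $\CUT(G)$.

\subsubsection{Signs}

A point of this average comes with a map from sign vectors to $\CUT(G)$. We can make the map commute with switching at vertices. Its coordinate at an edge $e$ then has only one Fourier coefficient of low degree, namely the one at $\{e\}$, because every other term must close a cycle. Chatterjee \cite{Cha23} used this symmetry restriction to prove disorder chaos in the Edwards--Anderson model. A little noise removes the high-degree terms and keeps us inside the polytope, and what remains is the desired point. This is the only step that needs large girth, and it is the step that fails on the complete graph.

\subsection{Additional Remarks and Open Problems}

Linear relaxations are much larger than either body. The metric polytope, defined by the cycle inequalities, always contains $[-1/3,1/3]^E$. On our graphs, the $m$-th root of its volume is therefore too large by a factor of order $\sqrt d$.

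Theorem~\ref{th:main} and \eqref{eq:trivial} place the infimum, over all graphs, of the volume ratio per edge between $2/\pi$ and $P_*$. It is natural to ask whether the infimum equals $P_*$.

Our formulas are asymptotic in the degree, and we do not determine the volume for a given degree such as $d=3$. Nor do we know at what density the ratio for random graphs moves from $P_*$ towards one. Expansion enters only through the estimates for ground state energies. Recent work on the Edwards--Anderson model in large dimension (see \cite{EA26} and its references) suggests that this hypothesis is unnecessary.

\section{The upper bound}\label{sec:upper}

In this section and the next, $G$ is a $\gamma$-tree-like expander. We treat both bodies at once: the pair $(\cK,P)$ is either $(\CUT,P_*)$ or $(\ELL,1)$.

For a symmetric array $J$ indexed by pairs of distinct vertices, let
\[
h(J)=\max_{x\in\cK(K_n)}\sum_{u<v}J_{uv}x_{uv}.
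\]
Since $0\in\cK(K_n)$, we have $h\ge0$. We view a vector indexed by the edges of a graph $H$ on $V$ as an array that vanishes on the other pairs. As $\cK(H)$ is a coordinate projection of $\cK(K_n)$, on such vectors $h$ is the support function of $\cK(H)$. The symbol $\circ$ denotes the entrywise product.

\begin{theorem}[Upper Bound]\label{th:upper}
If $g\in\R^E$ is a standard Gaussian vector, then $\E h(g)=(P+o(1))n\sqrt d$. Moreover, $\vol(\cK(G))^{1/m}\le(2P+o(1))\sqrt{2\pi e/d}$.
\end{theorem}

For a matrix $f$ on $V\times V$, let $\av f$ be the average of its $n^2$ entries, and put
\[
\|f\|_1=\av|f|,\qquad \|f\|_2=(\av f^2)^{1/2},\qquad
\|f\|_\square=\frac1{n^2}\max_{S,T\subseteq V}\Big|\sum_{S\times T}f\Big| .
\]
Squares and square roots of matrices are taken entrywise. A \emph{profile} is a non-negative symmetric matrix $\nu$ with zero diagonal. Its \emph{energy} is
\[
M(\nu)=n^{-3/2}\,\E h(\sqrt\nu\circ g),
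\]
where $g$ has independent standard Gaussian entries above the diagonal. Let $\SK$ be the profile whose off-diagonal entries all equal one. We quote the following limits.

\begin{theorem}[\cite{GT02,Tal06} and {\cite[Theorem 5(a)]{MS16}}]\label{th:known}
$M(\SK)\to P$ as $n\to\infty$.
\end{theorem}

For the cut polytope this is \eqref{eq:parisi}. For the elliptope, Montanari and Sen prove that $n^{-1}\max\{\ip{W,X}:X\succeq0,\ X_{uu}=1\}\to2$ in probability, where $W$ is a GOE matrix with off-diagonal variance $1/n$. The limit also holds in expectation, because the quantity is bounded in absolute value by $\|W\|$, which is uniformly integrable. Removing the trace of $W$ and counting each pair once gives the statement above.

For $w\in\R^E$, let $\nu^w$ be the profile with entry $(n/d)w_{uv}^2$ at each edge $uv$ and zero elsewhere. Then
\[
M(\nu^w)=\frac{\E h(w\circ g)}{n\sqrt d}.
\]
When $w$ is the all-ones vector we write $a$ for this profile, which is $n/d$ times the adjacency matrix. We have $\av a=1$, and the expander mixing lemma gives
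\begin{equation}\label{eq:mixing}
\Big|\sum_{S\times T}(a-1)\Big|\le\gamma n\sqrt{|S||T|}\qquad\text{for all }S,T\subseteq V.
\end{equation}

The next lemma is proved in Appendix~\ref{app:comparison}. Throughout the paper, $\xi$ is a vector of independent uniform signs.

\begin{lemma}[Comparison]\label{lem:comparison}
For every $\eta>0$ there is $\delta>0$ such that the following hold for all $n$.
\begin{enumerate}
\item If $\nu,\nu'$ are profiles with averages at most $1$ and $\|\nu-\nu'\|_\square\le\delta$, then $|M(\nu)-M(\nu')|\le\eta$.
\item If $d\ge1/\delta$ and $w\in[-1,1]^E$, then $\E h(\xi\circ w)/(n\sqrt d)\ge M(\nu^w)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By \eqref{eq:mixing}, $\|a-\SK\|_\square\le\gamma+1/n$. Lemma~\ref{lem:comparison} and Theorem~\ref{th:known} give $M(a)=P+o(1)$, which is the first claim.

Let $B$ be the Euclidean unit ball of $\R^m$. Urysohn's inequality \cite{Sch14} states that
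\[
\vol(\cK(G))^{1/m}\le\vol(B)^{1/m}\,\frac{\E h(g)}{\E\|g\|}.
\]
Now use $\vol(B)^{1/m}=(1+o(1))\sqrt{2\pi e/m}$, $\E\|g\|=(1+o(1))\sqrt m$, and $n\sqrt d=2m/\sqrt d$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now prove that the bound of Theorem~\ref{th:upper} is attained.

\begin{theorem}[Lower Bound]\label{th:lower}
$\vol(\cK(G))^{1/m}\ge(2P-o(1))\sqrt{2\pi e/d}$.
\end{theorem}

For vectors indexed by edges, $\|\cdot\|_{\ell_1}$ is the usual, unnormalized $\ell_1$ norm, and $\dist$ is the corresponding distance.

\subsection{Arbitrary Weights with Random Signs}

We begin with the use of symmetry in the dense model.

\begin{lemma}\label{lem:jensen}
Every profile $\nu$ satisfies $M(\nu)\ge M(\SK)\av\sqrt\nu$.
\end{lemma}
\begin{proof}
The function $b\mapsto\E h(b\circ g)$ is convex on symmetric arrays and invariant under permutations of $V$. Averaging $b=\sqrt\nu$ over all permutations therefore does not increase its value. The average is a constant array, whose entries are at least $\av\sqrt\nu$.
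\end{proof}

For a partition $\cP$ of $V$, let $f_\cP$ be the matrix obtained by averaging $f$ over each block $S\times T$ with $S,T\in\cP$. We need a sparse form of the weak regularity lemma of Frieze and Kannan \cite{FK99}; compare \cite{CCF10}. For expanders the proof is short.

\begin{lemma}\label{lem:regularity}
Let $\delta>0$ and $q=4^{\lceil4/\delta^2\rceil}$, and suppose that $\gamma\le1/q$. For every profile $\nu\le a$ there is a partition $\cP$ with at most $q$ parts such that $\|\nu-\nu_\cP\|_\square\le\delta$ and $\|\nu_\cP\|_2\le2$.
\end{lemma}
\begin{proof}
By \eqref{eq:mixing}, each block contributes at most $\gamma^2$ to $\|a_\cP-1\|_2^2$. So every partition with at most $q$ parts has $\|\nu_\cP\|_2\le\|a_\cP\|_2\le1+q\gamma\le2$.

Start from the partition with one part. If sets $S,T$ witness that $\|\nu-\nu_\cP\|_\square>\delta$, refine $\cP$ by $S$ and $T$. The new partition $\cP'$ has at most four times as many parts. Since $\nu_{\cP'}$ and $\nu$ have the same sum over $S\times T$, we have $\|\nu_{\cP'}-\nu_\cP\|_2>\delta$. By orthogonality, $\|\nu_{\cP'}\|_2^2>\|\nu_\cP\|_2^2+\delta^2$. After $\lceil4/\delta^2\rceil$ steps the squared norm would exceed $4$, so the process stops earlier.
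\end{proof}

For $r\in\R^E$, put $D(r)=\|\nu^r-1\|_\square$. This measures how evenly the squares of the coordinates of $r$ are spread over the graph.

\begin{lemma}\label{lem:weights}
For every $\eta>0$ there are $q$ and $\gamma_0>0$ such that, if $\gamma\le\gamma_0$, then all $r\in\R^E$ and $w\in[-1,1]^E$ satisfy
\[
\E h(\xi\circ w)\ge\frac{2P}{\sqrt d}\ip{w,r}-\Big(\eta+q\sqrt{D(r)}\Big)n\sqrt d .
\]
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:comparison} with error $\eta/4$. Apply Lemma~\ref{lem:regularity} to $\nu=\nu^w$ with parameter $\delta/2$, obtaining $q$ and $\cP$. Let $\nu'$ be $\nu_\cP$ with its diagonal set to zero. The diagonal is a $1/n$ fraction of the entries, and $\av\nu_\cP=\av\nu\le1$. So Cauchy--Schwarz gives
\[
\|\nu_\cP-\nu'\|_1\le\frac2{\sqrt n},\qquad
\av\sqrt{\nu_\cP}-\av\sqrt{\nu'}\le\frac1{\sqrt n}.
\]
For small $\gamma_0$ we thus have $\|\nu-\nu'\|_\square\le\delta$. By Lemmas~\ref{lem:comparison} and~\ref{lem:jensen} and Theorem~\ref{th:known}, again for small $\gamma_0$,
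\begin{equation}\label{eq:energy}
\frac{\E h(\xi\circ w)}{n\sqrt d}\ge M(\nu')-\frac\eta2\ge M(\SK)\av\sqrt{\nu'}-\frac\eta2\ge P\av\sqrt{\nu_\cP}-\eta .
\end{equation}

It remains to compare $\av\sqrt{\nu_\cP}$ with $\ip{w,r}$. Summing over the at most $q^2$ blocks gives $\|(\nu^r)_\cP-1\|_1\le q^2D(r)$. We apply Cauchy--Schwarz on each block, then the inequality $\sqrt t\le1+\sqrt{|t-1|}$, and then Cauchy--Schwarz once more:
\begin{align*}
\frac2{dn}\ip{w,r}
\le\av\sqrt{\nu\circ\nu^r}
&\le\av\sqrt{\nu_\cP\circ(\nu^r)_\cP}\\
&\le\av\sqrt{\nu_\cP}+\sqrt{\av\nu_\cP}\,\sqrt{\|(\nu^r)_\cP-1\|_1}
\le\av\sqrt{\nu_\cP}+q\sqrt{D(r)} .
\end{align*}
Substitute this into \eqref{eq:energy} and use $P\le1$.
\end{proof}

\subsection{Realizing a Given Sign Pattern}

The next lemma turns an inequality averaged over signs into a statement about individual sign vectors. It needs no assumption on degrees or expansion.

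\begin{lemma}\label{lem:girth}
Let $H=(V,E')$ have girth at least $\ell\ge3$. For $z\in\R^{E'}$ define
\[
\Delta(z)=\max_{w\in[-1,1]^{E'}}\big(\ip{w,z}-\E h(\xi\circ w)\big).
\]
Then, for every $0<\rho<1$,
\[
\E\dist(\xi\circ z,\cK(H))\le\Delta(z)+(1-\rho)\|z\|_{\ell_1}+\rho^{\ell-1}|E'| .
\]
\end{lemma}
\begin{proof}
Consider the set of all vectors $\E[\xi\circ x(\xi)]$, where $x$ ranges over the maps $\{\pm1\}^{E'}\to\cK(H)$. It is compact and convex, and its support function is $w\mapsto\E h(\xi\circ w)$. By the duality of $\ell_1$ and $\ell_\infty$, its distance from $z$ is $\Delta(z)$. Fix a map $x$ such that $z'=\E[\xi\circ x(\xi)]$ satisfies $\|z-z'\|_{\ell_1}=\Delta(z)$.

For $\tau\in\{\pm1\}^V$, write $\hat\tau=(\tau_u\tau_v)_{uv\in E'}$. Multiplication by $\hat\tau$ preserves $\cK(H)$. Replace $x$ by the map
\[
\xi\longmapsto\E_\tau\big[\hat\tau\circ x(\hat\tau\circ\xi)\big],
\]
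with $\tau$ uniform. The new map still takes values in $\cK(H)$ and gives the same $z'$. In addition,
\begin{equation}\label{eq:equivariant}
x(\hat\tau\circ\xi)=\hat\tau\circ x(\xi)\qquad\text{for all }\tau,\xi .
\end{equation}

Expand each coordinate as $x_e(\xi)=\sum_{S\subseteq E'}c_{e,S}\prod_{f\in S}\xi_f$. Then $c_{e,\{e\}}=z'_e$, and $\sum_Sc_{e,S}^2\le1$ because $|x_e|\le1$. If $c_{e,S}\ne0$, then \eqref{eq:equivariant} forces $\prod_{f\in S}\hat\tau_f=\hat\tau_e$ for all $\tau$. This means that the edge set $S\triangle\{e\}$ has even degree at every vertex, so it is empty or contains a cycle. Therefore $S=\{e\}$ or $|S|\ge\ell-1$.

Obtain $\xi'$ from $\xi$ by flipping each sign independently with probability $(1-\rho)/2$, and let $y(\xi)=\E[x(\xi')\mid\xi]$. By convexity, $y(\xi)\in\cK(H)$. The Fourier coefficients of $y_e$ are $\rho^{|S|}c_{e,S}$, so
\[
\E\big|y_e(\xi)-\rho z'_e\xi_e\big|\le\Big(\sum_{S\ne\{e\}}\rho^{2|S|}c_{e,S}^2\Big)^{1/2}\le\rho^{\ell-1}.
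\]
Sum over $e$, and use $\|\rho z'-z\|_{\ell_1}\le\Delta(z)+(1-\rho)\|z\|_{\ell_1}$.
\end{proof}

For the rest of the section, $H=(V,E')$ is the subgraph of $G$ provided by Definition~\ref{def:good}. It has girth at least $\ell=\gamma^{-1}\log d$, and $m'=|E'|\ge m-n$ edges.

\begin{lemma}\label{lem:typical}
If $g\in\R^{E'}$ is a standard Gaussian vector, then
\[
\E\dist\Big(\frac{2P}{\sqrt d}\,g,\ \cK(H)\Big)=o(1)\cdot\frac m{\sqrt d}.
\]
\end{lemma}
\begin{proof}
Extend $g$ to a standard Gaussian vector $r\in\R^E$. We first check that $\E D(r)=o(1)$. For $S,T\subseteq V$, let $c_e(S,T)\in\{0,1,2\}$ count the orientations of $e$ that lie in $S\times T$. We use symmetrization, followed by the bound on the maximum of $2\cdot4^n$ sub-Gaussian variables conditionally on $r$. This gives
\begin{align*}
\E\|\nu^r-a\|_\square
&=\frac1{dn}\,\E\max_{S,T}\Big|\sum_ec_e(S,T)(r_e^2-1)\Big|
\le\frac2{dn}\,\E\max_{S,T}\Big|\sum_ec_e(S,T)\xi_er_e^2\Big|\\
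&\le\frac2{dn}\sqrt{2\log(2\cdot4^n)}\ \E\Big(4\sum_er_e^4\Big)^{1/2}=O(d^{-1/2}).
\end{align*}
With \eqref{eq:mixing}, we get $\E D(r)\le\gamma+O(d^{-1/2})$.

Fix $\eta>0$ and let $z=2Pg/\sqrt d$. Lemma~\ref{lem:weights}, applied to vectors $w$ supported on $E'$, gives
\[
\Delta(z)\le\Big(\eta+q\sqrt{D(r)}\Big)\frac{2m}{\sqrt d}.
\]
Apply Lemma~\ref{lem:girth} with $\rho=1-\sqrt\gamma$, so that $\rho^{\ell-1}\le e\,d^{-1/\sqrt\gamma}\le e/d$. The vector $\xi\circ z$ has the same distribution as $z$, and $\E\|z\|_{\ell_1}\le2m/\sqrt d$. Hence
\[
\E\dist(z,\cK(H))\le\Big(2\eta+2q\sqrt{\E D(r)}+2\sqrt\gamma+\frac e{\sqrt d}\Big)\frac m{\sqrt d}.
\]
Since $q$ depends only on $\eta$, we may let $\gamma\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Completing the Proof}

To pass from distance to volume we use cubes contained in the cut polytope. The following lemma is proved in Appendix~\ref{app:cubes}.

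\begin{lemma}\label{lem:cubes}
If a graph has maximum degree at most $d$, its cut polytope contains the cube with all coordinates in $[-1/(2d),1/(2d)]$. If it is also triangle-free, its cut polytope contains the cube with all coordinates in $[-1/\sqrt{8d},1/\sqrt{8d}]$.
\end{lemma}

We will also need to put back a small number of coordinates.

\begin{lemma}\label{lem:fibers}
Let $L\subseteq\R^j\times\R^k$ be a compact convex set containing $\{0\}\times[-b,b]^k$, and let $L'$ be its projection to $\R^j$. For every $0<t<1$,
\[
\vol L\ge(1-t)^j(2tb)^k\vol L'.
\]
\end{lemma}
\begin{proof}
If $(x,y)\in L$, then $L$ contains $((1-t)x,(1-t)y+tf)$ for all $f\in[-b,b]^k$. So the fiber of $L$ over each point of $(1-t)L'$ contains a cube of side $2tb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $s=1/\sqrt{8d}$. By Lemma~\ref{lem:typical} and Markov's inequality, there is a positive $\theta=o(1)$ such that
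\[
U=\big\{r\in\R^{E'}:\dist(2Pr/\sqrt d,\cK(H))\le\theta^2sm'\big\}
\]
has Gaussian measure at least $1/2$. By Chebyshev's inequality, the set where $\sum_er_e^2\ge m'-4\sqrt{m'}$ has Gaussian measure at least $7/8$. On that set the Gaussian density is at most $(2\pi e)^{-m'/2}e^{2\sqrt{m'}}$. Therefore
\begin{equation}\label{eq:U}
\vol U\ge\tfrac38\,(2\pi e)^{m'/2}e^{-2\sqrt{m'}} .
\end{equation}

Rounding coordinates towards zero, we can write any vector of $\ell_1$ norm at most $\theta^2sm'$ as $\theta s(p+f)$, where $f\in[-1,1]^{E'}$ and $p$ is an integer vector with $\|p\|_{\ell_1}\le\theta m'$. The number $N$ of such integer vectors satisfies
\[
N\le\theta^{-\theta m'}\sum_{p\in\mathbb Z^{E'}}\theta^{\|p\|_{\ell_1}}
=\Big(\theta^{-\theta}\,\frac{1+\theta}{1-\theta}\Big)^{m'}=(1+o(1))^{m'} .
\]
For small $\gamma$ the graph $H$ is triangle-free, so Lemma~\ref{lem:cubes} gives $sf\in\CUT(H)\subseteq\cK(H)$. It follows that $(2P/\sqrt d)U$ is covered by $N$ translates of $\cK(H)+\theta\cK(H)=(1+\theta)\cK(H)$. With \eqref{eq:U}, this yields
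\[
\vol(\cK(H))^{1/m'}\ge(2P-o(1))\sqrt{2\pi e/d}.
\]

Finally, $\cK(H)$ is the projection of $\cK(G)$ that forgets at most $n=2m/d$ coordinates. Lemmas~\ref{lem:cubes} and~\ref{lem:fibers}, with $b=1/(2d)$ and $t=1/d$, give
\[
\vol\cK(G)\ge(1-1/d)^m\,d^{-4m/d}\,\vol\cK(H).
\]
Taking $m$-th roots proves the theorem, because $m'\le m$ and $2P\sqrt{2\pi e/d}<1$ for large $d$.
\end{proof}

\section{The volume gap and its consequences}\label{sec:gap}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Theorems~\ref{th:upper} and~\ref{th:lower}, once for each of the two bodies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Fix a large $d$ and put $\gamma=3/\sqrt d$. By Friedman's theorem \cite{Fri08}, with high probability all non-trivial eigenvalues have absolute value at most $2\sqrt{d-1}+1\le\gamma d$. The number of cycles of any fixed length converges in distribution to a Poisson variable \cite{Bol80}. So with high probability there are at most $n$ cycles shorter than $\gamma^{-1}\log d$, and we may delete an edge from each. The graph is then a $\gamma$-tree-like expander, and Theorem~\ref{th:main} applies.
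\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bqp}]
The substitution $\sigma_u=2b_u-1$ induces an affine map, with determinant of absolute value $2^n4^m$, from $\BQP(G)$ onto
\[
L=\conv\big\{((\sigma_u\sigma_v)_{uv\in E},(\sigma_u)_{u\in V}):\sigma\in\{\pm1\}^V\big\}.
\]
The projection of $L$ to $\R^E$ is $\CUT(G)$, so $\vol L\le2^n\vol\CUT(G)$.

For the reverse inequality, choose independent signs with arbitrary means on an independent set of $G$ and mean zero elsewhere. All edge products then have mean zero. Averaging over the classes of a proper $(d+1)$-coloring shows that $L$ contains $\{0\}\times[-b,b]^V$ for $b=1/(d+1)$. Lemma~\ref{lem:fibers} with $t=1/d$ now gives
\[
\vol L=e^{O(n\log d)}\vol\CUT(G).
\]
Since $n\log d=o(1)\cdot m$, the result follows from Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Let $K=\CUT(G)$, with support function $h$, and let $t=xP_*n\sqrt d=2xP_*m/\sqrt d$. The event in question is $g\in tK^\circ$, where $K^\circ$ is the polar body.

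The centroid of $K$ is fixed by every switching $\hat\tau$, so it is the origin. For such bodies the Blaschke--Santal\'o inequality \cite{Sch14} states that $\vol K\cdot\vol K^\circ\le(\vol B)^2$, where $B$ is the unit ball. By Theorem~\ref{th:main}, the volume of $tK^\circ$ is therefore at most that of a ball of radius $(x+o(1))\sqrt m$. Among sets of a given volume, the centered ball has the largest Gaussian measure. The Chernoff bound $\Pr[\|g\|\le y\sqrt m]\le e^{-I(y)m}$, valid for $0<y<1$, gives the upper bound.

For the lower bound, fix $0<y<x$. By Theorem~\ref{th:upper} and Markov's inequality, $h(yg)\le t$ with probability at least $1-y/x-o(1)$. At the point $yg$, the logarithm of the density of $N(0,y^2)^{\otimes m}$ with respect to $N(0,1)^{\otimes m}$ is
\[
-m\log y+\tfrac12(y^2-1)\|g\|^2 .
\]
With probability $1-o(1)$ this equals $(I(y)+o(1))m$. Changing measure gives $\Pr[h(g)\le t]\ge e^{-(I(y)+o(1))m}$, and we let $y$ increase to $x$.
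\end{proof}

\appendix

\section{Comparing Ground State Energies}\label{app:comparison}

We prove Lemma~\ref{lem:comparison}. The first step reduces to finitely many spin values. For a finite subset $\Sigma$ of a Euclidean unit ball, put
\[
h_\Sigma(J)=\max_{s\in\Sigma^V}\sum_{u<v}J_{uv}\ip{s_u,s_v}.
\]
For the elliptope, the following is a variant of the higher-rank Grothendieck inequality of \cite[Theorem 4]{MS16}.

\begin{lemma}\label{lem:finite}
For every $0<\eta<1$ there is a finite $\Sigma$, independent of $n$, such that $h_\Sigma\le h$ and $\E h_\Sigma(J)\ge(1-\eta)\E h(J)$ for every integrable random array $J$ that has the same distribution as $-J$.
\end{lemma}
\begin{proof}
For the cut polytope, take $\Sigma=\{\pm1\}$.

For the elliptope, let $\theta=\eta/5$. If $Z$ is standard Gaussian in $\R^k$, then $\|Z\|/\sqrt k\to1$ in $L^2$ as $k\to\infty$. So for some $k$ there is a measurable map $\phi$ from $\R^k$ to a finite subset $\Sigma$ of the unit ball with $\E\|\phi(Z)-Z/\sqrt k\|^2\le\theta^2$.

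For vectors $f=(f_u)$ in a Hilbert space, write $J[f]=\sum_{u<v}J_{uv}\ip{f_u,f_v}$. Increasing the diagonal of a Gram matrix keeps it positive semidefinite. Hence, if all $\|f_u\|\le c$,
\begin{equation}\label{eq:gram}
-c^2h(-J)\le J[f]\le c^2h(J).
\end{equation}
In particular, $h_\Sigma\le h$.

Fix $J$ and unit vectors $y_u\in\R^n$ with $J[y]=h(J)$. Let $\Gamma$ be a $k\times n$ standard Gaussian matrix, and work in the Hilbert space of square-integrable $\R^k$-valued functions of $\Gamma$. The vectors $f_u=\Gamma y_u/\sqrt k$ have the same inner products as the $y_u$. Also $\phi(\Gamma y_u)=f_u+\theta p_u$ with $\|p_u\|\le1$. Averaging over $\Gamma$ and using \eqref{eq:gram}, we find
\begin{align*}
h_\Sigma(J)\ge J[f+\theta p]
&=J[f]+\tfrac\theta2\big(J[f+p]-J[f-p]\big)+\theta^2J[p]\\
&\ge h(J)-2\theta\big(h(J)+h(-J)\big)-\theta^2h(-J).
\end{align*}
Take expectations over $J$.
\end{proof}

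\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $\nu$ be a profile with $\av\nu\le1$. Then $h_\Sigma(\sqrt\nu\circ g)$ is a maximum of $|\Sigma|^n$ centered Gaussians of variance at most $n^2/2$, so its expectation is at most $n^{3/2}\sqrt{\log|\Sigma|}$. Applying Lemma~\ref{lem:finite} with error $1/2$ bounds $M(\nu)$ by an absolute constant. A second application gives a set $\Sigma$, depending only on $\eta$, such that for all these profiles
\[
0\le M(\nu)-n^{-3/2}\,\E h_\Sigma(\sqrt\nu\circ g)\le\eta/3 .
\]
Choose $\beta>0$ with $\beta^{-1}\log|\Sigma|\le\eta/3$, and define the free energy
\[
F(J)=\frac1{\beta n}\log\sum_{s\in\Sigma^V}\exp\Big(\frac\beta{\sqrt n}\sum_{u<v}J_{uv}\ip{s_u,s_v}\Big).
\]
We have $0\le F-n^{-3/2}h_\Sigma\le\eta/3$, and so $|M(\nu)-\E F(\sqrt\nu\circ g)|\le\eta/3$. If $s,s'$ are independent samples from the Gibbs measure associated with $F(J)$, then
\[
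\frac{\partial^2F}{\partial J_{uv}^2}=\frac\beta{2n^2}\,\E_{s,s'}\big(\ip{s_u,s_v}-\ip{s'_u,s'_v}\big)^2,
\qquad
\Big|\frac{\partial^3F}{\partial J_{uv}^3}\Big|\le\frac{8\beta^2}{n^{5/2}} .
\]

For part 1 we interpolate as in \cite{GT02}. Let $J_t=\sqrt{t\nu}\circ g+\sqrt{(1-t)\nu'}\circ g'$, where $g'$ is an independent copy of $g$. Gaussian integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\E F(J_t)=\frac\beta{8n^2}\,\E\sum_{u,v\in V}(\nu-\nu')_{uv}\big(\ip{s_u,s_v}-\ip{s'_u,s'_v}\big)^2 .
\]
For fixed $s,s'$, partition the vertices according to the value of $(s_u,s'_u)$. The squared factor is at most $4$, and is constant on each of the at most $|\Sigma|^4$ blocks. So the derivative has absolute value at most $\beta|\Sigma|^4\|\nu-\nu'\|_\square/2$. This is at most $\eta/3$ when $\delta$ is small, which proves part 1.

For part 2 we use Lindeberg's method, as in \cite{Cha05}. Replace the couplings $\sqrt{n/d}\,w_e\xi_e$ by $\sqrt{n/d}\,w_eg_e$ one at a time. The first two moments agree, so by Taylor's theorem the total change in $\E F$ is at most
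\[
m\cdot\frac16\cdot\frac{8\beta^2}{n^{5/2}}\Big(\frac nd\Big)^{3/2}\big(1+\E|g_e|^3\big)\le\frac{2\beta^2}{\sqrt d}.
\]
Since $h\ge h_\Sigma$, we conclude that
\[
\frac{\E h(\xi\circ w)}{n\sqrt d}\ge\E F\big(\sqrt{n/d}\,\xi\circ w\big)-\frac\eta3\ge M(\nu^w)-\frac{2\eta}3-\frac{2\beta^2}{\sqrt d}.
\]
The last term is at most $\eta/3$ when $d\ge1/\delta$ and $\delta$ is small.
\end{proof}

\section{Cubes Inside the Cut Polytope}\label{app:cubes}

A vector lies in the cut polytope exactly when it is the vector of expected edge products of some random $\sigma\in\{\pm1\}^V$. We use this to prove Lemma~\ref{lem:cubes}. The second construction is in the spirit of Shearer's bound for cuts in triangle-free graphs \cite{She92}.

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Split the edges into $2d$ matchings, some possibly empty. Along the edges of one matching we can choose pairs of unbiased signs with any prescribed correlations in $[-1,1]$. Take the pairs and the remaining vertices to be independent and unbiased. All other edges then have correlation zero. Averaging over the matchings gives the first cube.

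Now suppose that the graph is triangle-free, and fix a sign $\xi_e$ for each edge. Put each vertex in a set $S$ independently with probability $1/2$, and give the vertices of $S$ independent uniform signs. For $v\notin S$, let $\sigma_v$ be the sign of
\[
\sum_{u\in S,\ uv\text{ an edge}}\xi_{uv}\sigma_u ,
\]
breaking ties by an independent fair coin.

Condition on $S$. An edge inside $S$ has correlation zero. So does an edge with both ends outside $S$, because its ends have no common neighbor. Suppose that $u\in S$ and that its neighbor $v\notin S$ has $j$ neighbors in $S$. If $X_j$ is a sum of $j$ independent uniform signs, then symmetry and Khintchine's inequality give
\[
\E[\xi_{uv}\sigma_u\sigma_v]=\frac{\E|X_j|}{j}\ge\frac1{\sqrt{2j}}\ge\frac1{\sqrt{2d}} .
\]
Each edge has exactly one end in $S$ with probability $1/2$. So the cut polytope contains the vector $(s_e\xi_e)_e$, where the numbers $s_e\ge1/\sqrt{8d}$ do not depend on $\xi$. The convex hull of these vectors, over all $\xi$, contains the second cube.
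\end{proof}

\end{document}
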